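# Superconductivity in the Anderson Lattice: An Exact Quasiparticle Attraction from Crystal Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the local quasiparticle scattering amplitude for infinite-$U$, $J=5/2$ ions in a cubic crystal field, exactly in the Kondo regime and at the physical degeneracy $N=6$. The amplitude between $\Gamma_8$ quasiparticles changes sign once, at a splitting between $0.31\,T_K$ and $0.69\,T_K$, and is attractive at all larger splittings. This produces one attractive even-parity multiplet in each of the $A_{1g}$, $E_g$ and $T_{2g}$ channels, and none in $T_{1g}$. We obtain the resulting superconducting instabilities in two limits of the lattice where intersite interactions are under control.

---

Heavy Fermion superconductivity was found in CeCu$_2$Si$_2$ in 1979 [1], and its origin is still unsettled. The strong repulsion in the $4f$ shell was long taken to require a gap with nodes, yet later measurements on this compound point to a full gap [2]. The $4f$ level is also split by the crystal field, on a scale far above the heavy quasiparticle bandwidth. We ask whether this splitting, with an infinite repulsion and no other interaction, is enough to make Cooper pairs. We find that it is, and we identify the pairing channels without expanding in the inverse degeneracy.

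The usual setting for the question is the infinite-$U$ Anderson lattice. Slave Bosons [3] organize its quasiparticle interactions in powers of $1/N$, where $N$ is the degeneracy of the $f$ level. Once the crystal field leaves only a doublet at low energy, however, this parameter is not small.

Lavagna, Millis and Lee [4] found $d$-wave pairing at order $1/N$ in the SU($N$) model, and Houghton, Read and Won [5] added spin fluctuations. Zhang and Lee used a realistic spin-orbit hybridization and found only repulsion in the even-parity channels (see [6]). Trees and Cox [6] then introduced cubic crystal fields. Their numerical $1/N$ calculation gave the couplings $\lambda_{E_g}=0.133\pm0.10$ and $\lambda_{T_{1g}}=0.231\pm0.18$, with $A_{1g}$ and $T_{2g}$ repulsive. A longer study [7] retained the $T_{1g}$ instability but judged the evidence for $E_g$ to be weak. Later work has used large $N$ with additional Coulomb terms [8], numerical dynamical mean-field theory for a doublet [9], or diagrammatic resummations [10]. We know of no calculation that fixes the sign of this crystal-field interaction at the physical $N$.

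We obtain three results. The first is the exact single-ion amplitude for every splitting, with a unique threshold $\Delta_c$ for attraction. The second is an $E_g$ instability of the Hamiltonian of Ref. [6] for every $\Delta>\Delta_c$, in the limit of large lattice constant. The third is a closed form for the couplings of a dense, weakly hybridized lattice in which one Fermi sheet mixes with the excited level alone. We borrow two ideas. Pairing by virtual crystal-field excitations is well known for Pr ions [11]. Ward identities were used by Wang *et al.* [12] to locate an attractive channel of an Anderson impurity, although their attraction originates in a phonon-induced term.

The data on CeCu$_2$Si$_2$ were described in Refs. [6,7] by a $\Gamma_7$ doublet with a $\Gamma_8$ quartet $\Delta\approx360$ K above it. The doublet is $\sqrt{1/6}\,|\pm\frac52\rangle-\sqrt{5/6}\,|\mp\frac32\rangle$. The quartet consists of $\sqrt{5/6}\,|\pm\frac52\rangle+\sqrt{1/6}\,|\mp\frac32\rangle$ and $|\pm\frac12\rangle$. We label the six states by $\alpha$ and write $P_7$, $P_8$ for the projectors on the two levels. With $F^\dagger_{i\alpha}=|\alpha\rangle\langle0|$ at site $i$, the Hamiltonian is

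$$H=\sum_{\vec k\sigma}\xi_kc^\dagger_{\vec k\sigma}c_{\vec k\sigma}+\sum_{i\alpha}E_\alpha F^\dagger_{i\alpha}F_{i\alpha}+V\sum_{i\alpha}\bigl(F^\dagger_{i\alpha}\psi_{i\alpha}+\text{h.c.}\bigr),\tag{1}$$

$$\psi_{i\alpha}=\frac1{\sqrt{N_s}}\sum_{\vec k\sigma}\Phi_{\alpha\sigma}(\hat k)\,e^{i\vec k\cdot\vec R_i}c_{\vec k\sigma},\qquad \Phi\Phi^\dagger=3P(\hat k).\tag{2}$$

Here $N_s$ is the number of sites and $\Phi$ is the Coqblin-Schrieffer form factor. The matrix $P(\hat k)$ projects on the two states with $\vec J\cdot\hat k=\pm\frac12$. Along a cube axis it lies entirely within $\Gamma_8$. Each $\psi_\alpha$ has the conduction density of states $\rho$, per spin and per cell. We set $\hbar=k_B=1$.

A single ion conserves the number of electrons of each flavor $\alpha$. In the Kondo regime it reduces to the SU(6) Coqblin-Schrieffer model with split levels. Its ground state is a local Fermi liquid with phase shifts $\delta_\alpha=\pi n_\alpha$, where $n_\alpha$ is the $f$ occupancy. Flavor conservation allows only one form for the zero-frequency interaction,

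$$H_{\rm int}=\sum_{\alpha<\beta}u_{\alpha\beta}\,\psi^\dagger_\alpha\psi^\dagger_\beta\psi_\beta\psi_\alpha ,\tag{3}$$

where $\psi_\alpha$ now denotes the quasiparticle amplitude at the ion, again normalized to the density of states $\rho$.

The coefficients follow from the standard Ward identity [13]. Let $\mathcal E$ be the ground-state energy. Raising the Fermi level of flavor $\beta$ alone by $\delta\mu$ is equivalent to lowering $E_\beta$ by $\delta\mu$. For $\alpha\ne\beta$ this changes $\delta_\alpha$ by $\pi\chi_{\alpha\beta}\delta\mu$, with $\chi$ defined below. Equation (3) gives $-\pi\rho^2u_{\alpha\beta}\delta\mu$ for the same change. Hence

$$u_{\alpha\beta}=-\frac{\chi_{\alpha\beta}}{\rho^2},\qquad \chi_{\alpha\beta}=-\frac{\partial^2\mathcal E}{\partial E_\alpha\partial E_\beta}.\tag{4}$$

There are three distinct elements with $\alpha\neq\beta$, which we call $\chi_{77}$, $\chi_{78}$ and $\chi_{88}$.

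We take $\mathcal E$ from the exact solution of Bazhanov, Lukyanov and Tsvelik [14]. Measure the levels from their mean, and let $X(Y)$ be the largest real root of

$$\prod_\alpha(X+E_\alpha)=Y^N,\qquad X=Y+\frac1N\sum_{k\ge1}I_kY^{-k}\quad\text{for large }Y.\tag{5}$$

The coefficients $I_k$ vanish when $N$ divides $k$. With $s=k/N$, their result is the series

$$\mathcal E-\mathcal E_0=\frac{T_K}{N}\sum_k 2^{k+1}k^s\,\Gamma(1/N)^k\,\Gamma(-s)\sin(\pi s)\,\frac{I_k}{(2\pi T_K)^{k+1}}
=-\frac1N\sum_k\frac{s^s}{\Gamma(1+s)}\frac{I_k}{T_*^k},\tag{6}$$

which converges for small splittings. The second form follows from the reflection formula, with $T_*=\pi T_K/[N^{1/N}\Gamma(1/N)]$. The scale $T_K$ is fixed by the specific heat coefficient of the unsplit ion, $\gamma=\pi(N-1)/3T_K$. For $N=6$, $T_*=0.419\,T_K$.

To reach large splittings we sum the series. Hankel's formula gives $s^s/\Gamma(1+s)=(2\pi i)^{-1}\int e^{s(t-\ln t)}dt$. On the path $t=\theta\cot\theta+i\theta$ the exponent is real, and one obtains the known identity [15]

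$$\frac{s^s}{\Gamma(1+s)}=\frac1\pi\int_0^\pi e^{s(1-z)}d\theta,\qquad z(\theta)=1+\ln\frac{\theta}{\sin\theta}-\theta\cot\theta .\tag{7}$$

The function $z$ rises from $0$ to $\infty$. Let an overbar denote the average over $0<\theta<\pi$. Inserting Eq. (7) in Eq. (6) gives

$$\mathcal E=\mathcal E_0-\overline{X(Y)-Y},\qquad Y=T_*e^{(z-1)/N}.\tag{8}$$

The largest root of Eq. (5) is simple, so Eq. (8) is analytic for all real $E_\alpha$. It is therefore the continuation of Eq. (6) to arbitrary splitting. As in Ref. [14], we identify this continuation with the energy of the Fermi liquid ground state. Perturbation theory will check it independently below.

Now put

$$x_\alpha=X+E_\alpha>0,\qquad S=\sum_\alpha \frac1{x_\alpha},\qquad p_\alpha=\frac1{Sx_\alpha}.$$

Differentiating Eq. (5) gives $\partial X/\partial E_\alpha=-p_\alpha$, and so $\partial x_\alpha/\partial E_\beta=\delta_{\alpha\beta}-p_\beta$. One more derivative yields

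$$n_\alpha=\overline{p_\alpha},\qquad 
\chi_{\alpha\beta}=\overline{S\Bigl[\delta_{\alpha\beta}\,p_\alpha^2+p_\alpha p_\beta\Bigl(\sum_\nu p_\nu^2-p_\alpha-p_\beta\Bigr)\Bigr]}.\tag{9}$$

At zero splitting this reduces to the known value $(\delta_{\alpha\beta}-1/N)/\pi T_K$.

We next put the local interaction on the Fermi surface. Let $A_{\alpha\sigma}(\vec k)$ be the amplitude of a Kramers-degenerate Bloch state in $\psi_\alpha$, and let $M_{\vec k}=AA^\dagger$. By inversion symmetry only pseudospin singlet pairs couple to Eq. (3), with amplitude $A_{\alpha\uparrow}A_{\beta\downarrow}-A_{\alpha\downarrow}A_{\beta\uparrow}$. Time reversal turns this matrix into $M_{\vec k}$ times a unitary matrix that commutes with $P_7$ and $P_8$. The pair scattering amplitude is thus

$$\Gamma_o(\vec k,\vec k')=\frac12\sum_{\Gamma\Gamma'}u_{\Gamma\Gamma'}\,{\rm tr}\bigl[P_\Gamma M_{\vec k}P_{\Gamma'}M_{\vec k'}\bigr].\tag{10}$$

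Write $\langle\cdots\rangle$ for the Fermi surface sum weighted by the density of states, so that $\langle1\rangle$ is the density of states per spin. A real gap function $d(\vec k)$ has the coupling

$$\lambda[d]=-\frac{1}{2\langle d^2\rangle}\sum_{\Gamma\Gamma'}u_{\Gamma\Gamma'}\|P_\Gamma QP_{\Gamma'}\|^2,\qquad Q=\langle d\,M\rangle ,\tag{11}$$

where $\|B\|^2={\rm tr}\,B^\dagger B$. The coupling $\lambda$ of a representation is the maximum of Eq. (11) over gap functions of that symmetry. In weak coupling, $\lambda>0$ signals an instability with $\ln T_c\simeq-1/\lambda$ [16].

We begin the results with the sign of the local amplitude. The $p_\alpha$ sum to one and $p_7$ is the largest, so $\sum_\nu p_\nu^2\le p_7$. Equation (9) then gives

$$\chi_{77}<0,\qquad \chi_{78}<0\qquad\text{for every }\Delta .\tag{12}$$

Every interaction involving the ground doublet is repulsive.

For two quartet states, set $r=x_7/x_8$, so that $x_8=\Delta/(1-r)$, $p_7=1/(2+4r)$ and $p_8=rp_7$. Equation (9) becomes

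$$\Delta\,\chi_{88}=\overline{G(r)\,G'(r)},\qquad G=\frac{r(1-r)}{2+4r},\qquad G'=\frac{3}{4(1+2r)^2}-\frac14 .\tag{13}$$

The dependence of $r$ on $\theta$ follows from Eq. (5):

$$\ell(r)\equiv2\ln r-6\ln(1-r)=\ell_0+z(\theta),\qquad \ell_0=-1-6\ln(\Delta/T_*).\tag{14}$$

Since $dr/d\ell=G$, we have $GG'=dG/d\ell$ and $d\ln G/d\ell=G'$. The last quantity is strictly decreasing, so $\ln G$ is strictly concave in $\ell$.

The Taylor series $z=\sum_{k\ge1}(2+1/k)\zeta(2k)(\theta/\pi)^{2k}$ has positive coefficients. Hence $z(\theta)$ is convex, and the density $w(z)=\pi^{-1}d\theta/dz$ is decreasing. Regard $G$ as a function of $\ell$ and integrate Eq. (13) by parts:

$$\frac{\Delta\,\chi_{88}}{G(\ell_0)}=\int_0^\infty dz\,|w'(z)|\left[\frac{G(\ell_0+z)}{G(\ell_0)}-1\right].\tag{15}$$

The boundary terms vanish because $w\sim z^{-1/2}$ at small $z$ and $w\simeq z^{-2}$ at large $z$. By the concavity of $\ln G$, the bracket decreases strictly with $\ell_0$. The right side therefore increases strictly with $\Delta$, and $\chi_{88}$ can change sign at most once.

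To locate the change, let $r_0$ be the value of $r$ at $\theta=0$. Then $\Delta=T_*e^{-1/6}(1-r_0)r_0^{-1/3}$. The function $G'$ vanishes at $r_c=(\sqrt3-1)/2$, so $\chi_{88}<0$ whenever $r_0\ge r_c$.

Now take $r_0=1/10$. Here

$$\ell(1/6)-\ell_0=1.48>z(\pi/2)=1.45,\qquad \ell(r_c)-\ell_0=4.70>z(3\pi/4)=4.56 .$$

For $\theta<\pi/2$ we thus have $1/10\le r<1/6$, and $GG'\ge\frac3{80}\cdot\frac{11}{64}>0.0064$. For $\pi/2<\theta<3\pi/4$ the integrand is positive. On the remaining quarter, $GG'\ge-G(r_c)/6>-0.0112$. The average exceeds $0.0032-0.0028$ and is positive. Converting the two values of $r_0$ into splittings, we conclude that

$$u_{88}<0\iff\Delta>\Delta_c,\qquad 0.31\,T_K<\Delta_c<0.69\,T_K .\tag{16}$$

For large splitting we use $|w'|\simeq2/z^3$ and $\int G\,d\ell=1$ in Eq. (15). The result is

$$\chi_{88}\simeq\frac{2}{\Delta\,[6\ln(\Delta/T_*)]^3}.\tag{17}$$

The corresponding local term at order $1/N$ [6] scales as $T_0/\Delta^2$, where $T_0$ is the Kondo scale of the doublet. That order therefore misses the dominant attraction as $\Delta/T_0\to\infty$.

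The threshold can be tested with measured quantities, through $\gamma=(\pi^2/3)\sum_\alpha\chi_{\alpha\alpha}$ [13]. Using $(\sum p^2)^2\le\sum p^3$ and $\sum p(1-p)\le5/6$ in Eq. (9), we find $\sum_\alpha\chi_{\alpha\alpha}\le\frac56\overline{1/x_7}$. If $\Delta\le\Delta_c$, then $r>1/10$ and $x_7>\Delta/9$. Hence $\gamma\Delta\ge5\pi^2/2\approx25$ guarantees attraction. The value $\gamma\approx1$ J/mol K$^2$ for CeCu$_2$Si$_2$ [1] gives $\gamma\Delta\approx43$ per ion.

These signs determine the attractive channels. The matrix $Q$ is Hermitian and even under time reversal, so it has 15 components. Its 77 block transforms as $A_{1g}$, its 78 block as $E_g+T_{1g}+T_{2g}$, and its 88 block as $A_{1g}+E_g+T_{2g}$.

Under all rotations, the same 15 components form multipoles of rank $L=0,2,4$. On $|m|=\frac52,\frac32,\frac12$ the normalized diagonal multipoles have entries $(1,1,1)/\sqrt6$, $(5,-1,-4)/\sqrt{84}$ and $(1,-3,2)/\sqrt{28}$. The three parts of $P(\hat k)$ therefore have squared norms

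$$q_0=\tfrac23,\qquad q_2=\tfrac{16}{21},\qquad q_4=\tfrac47 .\tag{18}$$

These are four times the Zhang-Lee amplitudes tabulated in Ref. [6]. None vanishes, so the $P(\hat k)$ span all 15 components.

The same holds for the heavy band of Ref. [6]. There $M_{\vec k}$ is a positive function of $\hat k$ times $ZP(\hat k)Z$, with $Z$ a nonzero constant on each level. Any $Q$ can thus be produced by some gap function. By Sylvester's law of inertia, Eq. (11) has as many attractive eigenvalues in each representation as $u$ has. For $\Delta>\Delta_c$ there is exactly one attractive multiplet in each of $A_{1g}$, $E_g$ and $T_{2g}$, and none in $T_{1g}$. For $\Delta<\Delta_c$ there are none at all.

This count differs from that of Trees and Cox (see Table 1). They averaged over one cubic harmonic per representation. Such an average mixes the attractive 88 block with a repulsive block, whereas a gap function built from two harmonics can avoid the repulsion entirely.

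It remains to include the intersite terms. We first keep the Hamiltonian (1) and let the constant $a$ of a simple cubic lattice grow, at fixed $k_F$, $T_K$ and $\Delta$. Then $\rho\propto a^3$, and we can expand in the propagation between exactly solved ions.

At large distance the free propagator from $\psi_\beta$ to $\psi_\alpha$ is $-3\pi\rho\,P_{\alpha\beta}(\hat R)\,e^{ik_FR}/k_FR$. Scattering at the two end ions multiplies it by $e^{i(\delta_\alpha+\delta_\beta)}$. Its spectral weight at the Fermi level is

$$\bigl\langle M_{\alpha\beta}\cos\vec k\cdot\vec R\bigr\rangle=3\rho\,P_{\alpha\beta}(\hat R)\,\frac{\sin(k_FR+\delta_\alpha+\delta_\beta)}{k_FR}.\tag{19}$$

Near-field terms and each further scattering cost another power of $1/k_Fa$. This estimate holds apart from logarithms, which are large only when the Fermi sphere touches a Bragg plane.

Choose the $E_g$ function $d=\cos k_xa-\cos k_ya$, for which $\langle d^2\rangle\simeq\rho$. Because $P(\hat x)$ and $P(\hat y)$ lie within $\Gamma_8$, the matrix

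$$Q=3\rho\,\frac{\sin(k_Fa+2\delta_8)}{k_Fa}\,\bigl[P(\hat x)-P(\hat y)\bigr]$$

has no repulsive block at this order. The four overlaps between the two doublets each have squared modulus $1/8$, so ${\rm tr}[P(\hat x)-P(\hat y)]^2=3$. Equation (11) then gives the variational bound

$$\lambda_{E_g}\ \ge\ \frac{27}{2}\,\frac{\chi_{88}}{\rho}\,\frac{\sin^2(k_Fa+2\delta_8)}{(k_Fa)^2}-O(a^{-6}).\tag{20}$$

The first term is of order $a^{-5}$, and the remainder is estimated as follows. The residual 78 block of $Q$ contributes at order $a^{-7}$. Waves returning to an ion, and the nonlogarithmic part of the Cooper ladder, change $u$ by relative amounts of at most $(k_Fa)^{-2}$. An irreducible vertex joining two ions needs at least a particle and a hole line between them. Each line is of order $1/k_FR$, and their frequency is cut off at $v_F/R$. Such a vertex is smaller than the largest $u$ by a factor $\chi E_F/(k_FR)^3$, where $\chi$ is the largest single-ion susceptibility. By Eq. (19), the pair amplitude of our trial function is of order one only on nearest-neighbor bonds and falls as $1/k_FR$ elsewhere. The sum over bonds therefore converges, and it contributes $O(\chi^2/\rho^2)=O(a^{-6})$.

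Thus, for generic large $a$, the model of Ref. [6] has an $E_g$ instability for every $\Delta>\Delta_c$. The $A_{1g}$ function $\cos k_xa+\cos k_ya+\cos k_za$ gives twice the bound (20), since $P(\hat x)+P(\hat y)+P(\hat z)=\frac32P_8$. For $T_{2g}$, two shells along the body diagonals can be combined to cancel the 78 block of Eq. (19), because $\delta_7\neq\delta_8$. The $T_{1g}$ channel can gain attraction only from the smaller intersite vertices.

Our second limit is a dense lattice with weak hybridization and $E_7<0$. Let the conduction states form two sets. Set I mixes only with $\Gamma_7$, with spin-summed strength $|V_7(\vec k)|^2$. Set II mixes only with $\Gamma_8$, with amplitude $V_8$, and its Fermi surface has no nesting or van Hove points. The dispersions and fillings are otherwise arbitrary. The SU(6) model of Ref. [4], with a crystal field added, is of this type.

At $V_7=0$ every ion is blocked by its $\Gamma_7$ electron, and set II is free. At order $V_7^2$ that electron can move to an empty state of set I, at a cost $\xi_k-E_7$. The empty ion can then absorb and re-emit Fermi-level electrons of set II, through an intermediate state of energy $\xi_k+\Delta$. Treat these electrons as static Grassmann sources, with $m=\sum_{\alpha\in\Gamma_8}\psi_\alpha^\dagger\psi_\alpha$. Summing the repeated absorptions gives the energy per ion

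$$\delta\mathcal E=-\frac1{N_s}\sum_{\vec k\in{\rm I},\ \xi_k>0}\frac{|V_7(\vec k)|^2}{\xi_k-E_7-V_8^2\,m/(\xi_k+\Delta)} .\tag{21}$$

The $m^2$ term has the form of Eq. (3), with

$$u_{88}=-\frac{2V_8^4}{N_s}\sum_{\vec k\in{\rm I},\ \xi_k>0}\frac{|V_7(\vec k)|^2}{(\xi_k-E_7)^3(\xi_k+\Delta)^2}<0 .\tag{22}$$

The attraction arises because one quartet electron makes the empty configuration more probable, which lowers the energy of the next.

For a wide flat band and $J=V^2/|E_7|$, Eq. (22) gives $\chi_{88}=2(\rho J)^3/\Delta$. With the running coupling $\rho J=1/[6\ln(\Delta/T_*)]$, this is exactly Eq. (17). The agreement, including the coefficient, is the promised check on Eq. (8).

Equation (22) is the entire interaction within set II at order $V^6$. A vertex on two different ions requires both to be emptied, and so is of order $V_7^4V_8^4$. Loops of set II also begin at eighth order.

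The slow motion of the moments does not spoil this counting. Set II couples only to scalars in the doublet pseudospin, such as $\vec S_i\cdot\vec S_j$. The strength of that coupling is $V_8^2V_7^4$, and the susceptibility is of order the inverse exchange, $V_7^{-4}$. The induced interaction is again $V_7^4V_8^4$. We assume here that the moments, whether ordered or screened, are not critical, and that their scalar correlations respect time reversal and the lattice symmetry. The assumption is unnecessary if set I is a dispersionless doublet on each site, since each site's pseudospin is then conserved.

Set II therefore becomes superconducting for every $\Delta>0$ as $V\to0$. Let $\lambda_0=\rho|u_{88}|$, with $\rho$ its density of states. In the SU(6) model all six $\Gamma_8$ pairs have $\lambda=\lambda_0$.

For a plane-wave sheet with the form factor (2), the eigenfunctions are ${\rm tr}[eP(\hat k)]$, where $e$ is a unit matrix of definite symmetry in the 88 block. If $e$ has weight $c_L$ in the multipole $L$, Schur orthogonality gives

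$$\lambda=\frac92\lambda_0\sum_L\frac{c_Lq_L}{2L+1}.\tag{23}$$

For $A_{1g}$ we have $e=P_8/2$, with $c_0=2/3$ and $c_4=1/3$. For $E_g$ we have $e=P_8/2-P(\hat z)$, whose overlap with the diagonal quadrupole is $8/\sqrt{84}$. Hence $c_2=16/21$ and $c_4=5/21$.

Finally, $P_8P(\hat k)P_8$ has two equal nonzero eigenvalues, so half of its squared norm lies along $P_8$. This gives the sum rule $\lambda_{A_{1g}}=2\lambda_{E_g}+3\lambda_{T_{2g}}$. The couplings are

$$\lambda_{A_{1g}}=\tfrac{44}{21}\lambda_0,\qquad \lambda_{E_g}=\tfrac{62}{105}\lambda_0,\qquad \lambda_{T_{2g}}=\tfrac{32}{105}\lambda_0,\qquad \lambda_{T_{1g}}=0 .\tag{24}$$

A weak isotropic Coulomb pseudopotential $\mu^*$ acts only on the constant part of the $A_{1g}$ function. That coupling then solves

$$\frac{2\lambda_0}{\lambda+\mu^*}+\frac{2\lambda_0}{21\lambda}=1 .\tag{25}$$

It falls below $\lambda_{E_g}$ once $\mu^*>\frac{79}{26}\lambda_{E_g}$, and $E_g$ is then the leading instability of the sheet.

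We close with the limits of these results. Equations (9) and (12)–(17) are exact consequences of the single-ion solution [14]. Equations (20) and (24) are leading terms in a small parameter, with remainders estimated by power counting. They establish instabilities in the weak-coupling sense and are not mathematical proofs of long-range order. Equation (20) is a lower bound, so it does not rank the three attractive channels of the sparse lattice.

For a single heavy band at the density of CeCu$_2$Si$_2$, the intersite terms are not small. We therefore cannot decide the gap symmetry of that compound, or whether the $T_{1g}$ instability of Refs. [6,7] survives there. The local $E_g$ attraction proposed by Trees and Cox does persist at the physical degeneracy, and it extends to two channels that their averages showed as repulsive.

---

**Table 1.** Even-parity channels of the group $O_h$. The third column is the local average of Ref. [6] in units of the doublet Kondo scale, with positive values repulsive. The fourth counts the attractive multiplets of the exact local amplitude for $\Delta>\Delta_c$. The fifth is the lower bound on $\lambda$ for the sparse lattice, in units of $\chi_{88}\sin^2(k_Fa+2\delta_8)/[\rho(k_Fa)^2]$. The last is Eq. (24).

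| Channel | Blocks | Local average [6] | Attractive multiplets | Sparse lattice | Dense lattice, $\lambda/\lambda_0$ |
|---|---|---|---|---|---|
| $A_{1g}$ | 77, 88 | 3.79 | 1 | 27 | 44/21 |
| $E_g$ | 78, 88 | −0.019 | 1 | 27/2 | 62/105 |
| $T_{1g}$ | 78 | 0.130 | 0 | none at this order | 0 |
| $T_{2g}$ | 78, 88 | 0.133 | 1 | positive | 32/105 |
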